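\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Attr}{Attr}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fJ}{\mathfrak{J}}
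\newcommand{\la}{\lambda}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Me}{\mathrm{Me}}
\newcommand{\Spl}{\mathrm{Sp}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hred}{\overline{\mathrm{HHH}}}
\newcommand{\wY}{\widetilde{Y}}

\title[Refined invariants and colored homology]{Refined Chern--Simons invariants do not compute colored HOMFLY homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refined Chern--Simons invariant of an uncolored torus knot is the Poincar\'e polynomial of its HOMFLY homology, and the same has been conjectured for all rectangular colors. We disprove this for the colored homology constructed by Cautis, for every rectangle with at least two rows and four columns. In our examples the homology exceeds the prediction by an unbounded factor, violates the exponential growth property, and has classes of both parities. For a finite-dimensional version of the homology, exponential growth fails for every rectangle other than a row or a column. The cause is geometric: a correspondence between the Hilbert schemes of $k$ and $nk$ points on $\BC^2$ has fibers of excess dimension, which we construct by smoothing arrangements of lines.
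\end{abstract}

\maketitle

\section{Introduction}

In \cite{GN}, Gorsky and Negu\c{t} identified the refined Chern--Simons invariants of Aganagic and Shakirov \cite{AS} with the DAHA superpolynomials of Cherednik \cite{Ch}, and expressed both through the Hilbert scheme of points on the plane. We write $\CP^{\la,red}_{n,m}(u,q,t)$ for the reduced superpolynomial of the positive torus knot $K_{n,m}$ colored by a Young diagram $\la$.

Much of the interest in this invariant comes from the expectation that it is the Poincar\'e polynomial of a knot homology. For $\la=\square$, this was proposed in \cite{AS} and proved by Mellit \cite{Me1,Me2}; see \cite{KO} for torus links. For rows and columns, the homology was computed by Hogancamp--Mellit \cite{HM} and Conners \cite{Co1,Co2}. For non-rectangular diagrams the superpolynomial can have negative coefficients \cite{Ch}. This leaves the rectangles, for which a detailed conjectural picture was developed in \cite{Ch,GGS}, see also \cite{NO}. In that picture, the unreduced homology is the tensor product of the homology of the unknot with a finite-dimensional reduced homology. The latter is described by the superpolynomial, and has the \emph{exponential growth property}: its dimension is $(\dim\Hred(K_{n,m}))^{|\la|}$, where $\Hred$ denotes uncolored reduced homology.

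The authors of these conjectures postulated the colored homology. It was later constructed for all $\la$ by Cautis \cite{Ca2}. Let $\CH_\la(K)$ denote his triply graded homology, and $\Po_\la(K)$ its Poincar\'e series. The prediction then reads as follows, where $\doteq$ means equality up to a sign and a monomial.

\begin{conjecture}
\label{conj:main}
If $\la$ is a rectangle, then under the change of variables \eqref{eqn:dictionary}:
$$
\Po_\la(K_{n,m})\doteq \Po_\la(\bigcirc)\cdot \CP^{\la,red}_{n,m}(u,q,t).
$$
\end{conjecture}

Our main result is that this is false. Throughout the paper, $\la$ is the rectangle with $r$ rows and $s$ columns, and we set $k=rs$ and $N=nk$.

\begin{theorem}
\label{thm:main}
Let $r\geq 2$ and $s\geq 4$, and let $n\geq 10$ be divisible by $5$. For all sufficiently large $m$ coprime to $n$:
\begin{enumerate}
\item[(a)] Conjecture \ref{conj:main} fails for $K_{n,m}$;
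\item[(b)] the ratio $\Po_\la(K_{n,m})/\Po_\la(\bigcirc)$ is not the Poincar\'e polynomial of any triply graded vector space of dimension $(\dim\Hred(K_{n,m}))^{k}$;
\item[(c)] in some Hochschild degree, $\CH_\la(K_{n,m})$ has nonzero classes of both even and odd homological degree.
\end{enumerate}
\end{theorem}

There is also a finite-dimensional version $\overline{\CH}_\la$, obtained by taking the Koszul complex of the natural polynomial operators on $\CH_\la$ (see Subsection \ref{sub:finite}). Here the failure starts with the $2\times 2$ square. It also persists if one omits the projector of Cautis from the definition.

\begin{theorem}
\label{thm:finite}
Let $r,s\geq 2$, and let $n\geq 6$ be divisible by $3$. There is $\delta>0$ such that for all sufficiently large $m$ coprime to $n$:
$$
\dim\overline{\CH}_\la(K_{n,m})\geq \delta m\cdot \left(\dim\Hred(K_{n,m})\right)^{k}.
$$
\end{theorem}

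Both theorems come from a statement about Hilbert schemes. Let $S=S_{r,s}\cong\BC^{s+k}$ be the space of pairs $\sigma=(\rho,g)$, where $\rho\in\BC^s$ and:
$$
g=x^r+\sum_{0\leq i<r,\ 0\leq j<s}g_{ij}x^iy^j.
$$
The equations $(y-\rho_1)\cdots(y-\rho_s)=g=0$ define a subscheme $Z_\sigma\subset\BC^2$ of length $k$. Let:
$$
Y=Y_{r,s}\subset S\times\Hilb_N
$$
be the closure of the set of pairs $(\sigma,J)$ such that $Z_\sigma$ is reduced and the ideal $J$ has colength $n$ at each point of $Z_\sigma$. The general fiber of $Y\to S$ has dimension $N-k$. Thus the expected dimension of $Y_0=Y\cap\{\rho=0\}$ is $N$.

\begin{theorem}
\label{thm:excess}
Let $r\geq 2$ and $2\leq h\leq s$, and let $n=b(h+1)$ for an integer $b\geq\max(2,h/2)$. If $\rho=0$ and $g\in(x,y)^2$, then the fiber of $Y$ over $(\rho,g)$ has dimension at least $N-k+h-1$. Moreover, $\dim Y_0\geq N+h-3$.
\end{theorem}

As $m$ grows, the size of the superpolynomial is bounded in terms of the expected dimension, while the homology detects the actual one. To prove the latter, we let the homology of the full twists act on that of a cabled braid, and study the support of the resulting module. This way of passing from braids to sheaves was proposed by Gorsky, Negu\c{t} and Rasmussen \cite{GNR} and developed by Gorsky and Hogancamp \cite{GH}; another construction is due to Oblomkov and Rozansky \cite{OR}. We use two full twists at once, one on $N$ strands and one on $k$ strands.

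Let us state the limits of these results. They concern the homology of Cautis and its Koszul version. We do not find a negative coefficient in a rectangular superpolynomial, so we do not decide Cherednik's positivity conjecture. We also do not contradict the interpretation of the colored invariant in \cite{AS} as an index, which allows cancellation. Our bound on $m$ is not effective, and we leave Conjecture \ref{conj:main} open for $r\geq 2$ and $s=2,3$.

The paper is arranged as follows. In Section \ref{sec:inv}, we define the two sides of Conjecture \ref{conj:main} and estimate the superpolynomial. In Section \ref{sec:hilb}, we prove Theorem \ref{thm:excess}. In Section \ref{sec:supp}, we relate $Y$ to the support of the homology of cabled torus knots. In Section \ref{sec:cons}, we deduce Theorems \ref{thm:main} and \ref{thm:finite}.

\section{Superpolynomials and colored homology}
\label{sec:inv}

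\subsection{Superpolynomials}

Let $P_\nu$ be the Macdonald polynomials \cite{Mac}. The operator $P^\la_{n,m}$ is the image of $P_\la(Y_1,Y_2,\ldots)$ under the automorphism of the double affine Hecke algebra given by a matrix in $SL_2(\mathbb{Z})$ that sends $(0,1)$ to $(n,m)$. By \cite[Section 3]{GN}, the expansion:
$$
P^\la_{n,m}\cdot 1=\sum_{\nu\vdash N}\psi_\nu(q,t)P_\nu
$$
may be computed, up to a monomial, in $N$ variables. The reduced superpolynomial is:
\begin{equation}
\label{eqn:super}
\CP^{\la,red}_{n,m}=\sum_{\nu\vdash N}\psi_\nu\frac{\varepsilon(P_\nu)}{\varepsilon(P_\la)},\qquad\qquad
\varepsilon(P_\nu)=\prod_{\square\in\nu}\frac{t^{l'(\square)}-uq^{a'(\square)}}{1-q^{a(\square)}t^{l(\square)+1}},
\end{equation}
where $a,l,a',l'$ are the arm, leg, co-arm and co-leg. Replacing $m$ by $m+n$ conjugates $P^\la_{n,m}$ by the operator $\nabla$, see \cite[Sections 4 and 5]{GN}. Up to a common monomial, this multiplies $\psi_\nu$ by $\prod_{\square\in\nu}q^{a'(\square)}t^{-l'(\square)}$.

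For a positive integer $c$, we will use the specialization:
\begin{equation}
\label{eqn:spec}
t=z,\qquad q=z^c,\qquad u=-1.
\end{equation}
Half-integer powers of $z$ are allowed in all polynomials, series and rational functions below.

\begin{lemma}
\label{lem:super}
Fix $\la,n,m$ and $c$. There are integers $e_\nu$ and rational functions $R_\nu(z)$, with poles of order at most $N-k$ at $z=1$, such that for all $p\geq0$:
$$
\CP^{\la,red}_{n,m+pn}(-1,z^c,z)\doteq\sum_{\nu\vdash N}R_\nu(z)z^{pe_\nu}.
$$
\end{lemma}

\begin{proof}
Let $R_\nu$ be the specialization of the summand in \eqref{eqn:super}. Since $\varepsilon(P_\nu)$ has a pole of order exactly $|\nu|$ at $z=1$, it suffices to show that $\psi_\nu$ is regular there. Up to a monomial, the image of each $Y_i$ is a word in the standard generators of the algebra and their inverses. In the monomial basis, such a word has matrix entries in $\mathbb{Z}[q^{\pm1/2},t^{\pm1/2}]$. The transition matrices between Macdonald polynomials and monomial symmetric functions are also regular at $z=1$, since they tend to those of the Jack polynomials with parameter $c>0$ \cite[VI.10]{Mac}.
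\end{proof}

\subsection{Soergel bimodules}

We work over $\BC$. On $N$ strands, let $R=\BC[x_1,\ldots,x_N]$. We write $[\beta]$ for the Rouquier complex of a braid $\beta$. It is normalized so that a positive crossing is the multiplication map $R\otimes_{R^{s_i}}R\to R$, with $R$ in degree zero. We write $\FT_N$ for the complex of the full twist, and $\FT_k$ for that of the full twist on the first $k$ strands. For a complex $C$, let $\rH(C)$ be the homology of the complex obtained by applying Hochschild cohomology to each term.

The variables $Q,T,A$ record the internal, homological and Hochschild degrees, with $\deg x_i=Q^2$. They are related to those of the superpolynomial by:
\begin{equation}
\label{eqn:dictionary}
t=Q^2,\qquad q=Q^2T^{-2},\qquad u=-AQ^{-2}.
\end{equation}
Thus \eqref{eqn:spec} means $Q=z^{1/2}$, $T=z^{(1-c)/2}$ and $A=z$.

The uncolored homology of a knot $K$ is free of rank $2\dim\Hred(K)$ over $\BC[x]$. Mellit's formula \cite{Me2} for $\Hred(K_{n,m})$ is a sum over the $\frac1{m+n}\binom{m+n}{n}$ rational Dyck paths, each of which contributes between $1$ and $2^n$ dimensions. So for fixed $n$:
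\begin{equation}
\label{eqn:uncolored}
\dim\Hred(K_{n,m})\asymp m^{n-1}.
\end{equation}

\subsection{The homology of Cautis}

Divide the first $k$ strands into $s$ consecutive blocks of size $r$, and let $R'\subset R$ consist of the polynomials symmetric in each block. Let $\Spl$ and $\Me$ (split and merge) denote $R$ viewed as an $(R,R')$-bimodule and as an $(R',R)$-bimodule. Then $B=\Spl\otimes\Me=R\otimes_{R'}R$ is a Soergel bimodule.

A crossing of two strands colored by $\Lambda^r$ is represented by a Rickard complex. It lies in homological degrees $\leq0$, and its term of degree zero is the identity bimodule. The same is then true of the complex $\Theta$ of the full twist on $s$ such strands. Let $\iota:R'\to\Theta$ be the inclusion of that term. The projector of \cite{Ca1,Ca2} is the limit of the powers $\Theta^l$ along $\iota$, so:
\begin{equation}
\label{eqn:cautis}
\CH_\la(K)=\varinjlim_l\ \rH\left(C_K\otimes\Theta^l\right).
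\end{equation}
Here $C_K$ is the Rickard complex of the $s$-fold cable of a braid representing $K$, with all strands colored by $\Lambda^r$. Up to a shift, \eqref{eqn:cautis} is a knot invariant which categorifies the $\la$-colored HOMFLY polynomial \cite[Sections 4 and 5]{Ca2}. Our diagrams are the transposes of those in \cite{Ca2}.

Splits and merges slide through crossings, and absorb crossings of their own legs, up to shifts; see \cite[Section 3.2]{Ca2} and \cite[Section 2]{HRW}. In our normalization, absorbing a crossing gives the shift $(qt)^{1/2}$. Merging the $r^2$ crossings between two blocks into one colored crossing gives the shift $q^{\binom r2}$. For the full twist, these happen $sr(r-1)$ and $s(s-1)$ times respectively, hence:
\begin{equation}
\label{eqn:fork}
\Me\otimes\FT_k\simeq t^{s\binom r2}q^{s^2\binom r2}\ \Theta\otimes\Me.
\end{equation}

\section{A correspondence between Hilbert schemes}
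\label{sec:hilb}

\subsection{Attracting sets}

By Brian\c{c}on's theorem \cite{Br}, the subschemes of length $n$ supported at a given point form an irreducible variety of dimension $n-1$. Hence $Y$ is irreducible of dimension $N+s$, and it is proper over $S$. We will find large subvarieties of $Y$ by a variant of the inclination lemma from dynamics \cite{Pa}.

Let $\BC^*$ act on a smooth variety with a fixed point $o$. Let $\Attr(o)$ be the set of points $\zeta$ with $\lim_{\tau\to0}\tau\cdot\zeta=o$. Split the tangent space at $o$ by weights as $V_+\oplus V_{\leq0}$, and identify an analytic neighborhood of $o$ with a polydisc in it, so that the local action is linear.

\begin{lemma}
\label{lem:flow}
Let $Y$ be a closed irreducible invariant subvariety. Suppose that at some point $\zeta\in Y\cap\Attr(o)$:
$$
\dim_\zeta\left(Y\cap\Attr(o)\right)\leq\dim Y-\dim V_{\leq0}.
$$
Then $Y$ contains a neighborhood of the origin in $V_{\leq0}$.
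\end{lemma}

\begin{proof}
After moving $\zeta$ along its orbit, we may assume that it lies in the polydisc and in $V_+$. The fiber of the projection $Y\to V_{\leq0}$ through $\zeta$ lies in $Y\cap\Attr(o)$, so it has the least possible dimension at $\zeta$. By Remmert's open mapping theorem, the image of a small neighborhood of $\zeta$ contains a polydisc $\Omega$ around the origin. If $v\in\Omega$ and $0<\tau\leq1$, then $\tau^{-1}\cdot v\in\Omega$. Hence $(\zeta_\tau,\tau^{-1}\cdot v)\in Y$ for some $\zeta_\tau\in V_+$ near $\zeta$. Acting by $\tau$ gives $(\tau\cdot\zeta_\tau,v)\in Y$, and letting $\tau\to0$ gives $(0,v)\in Y$.
\end{proof}

\subsection{An arrangement of lines}
\label{sub:lines}

Until Subsection \ref{sub:general}, we take $(r,s)=(2,h)$ and $n=b(h+1)$ as in Theorem \ref{thm:excess}. Set:
$$
D=h+1,\qquad e=2hb,\qquad\text{so that}\quad N=De\quad\text{and}\quad e>D.
$$

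Consider the smooth conic $x^2+xy=1$ and general numbers $\rho_1,\ldots,\rho_h$. The line $y=\rho_i$ meets the conic in two points $P_i^-$ and $P_i^+$. Let $\ell_1$ be a general line through $P_1^-$, and $\ell_2$ a general line through $P_h^+$. For $1\leq i<h$, let $\ell_{i+2}$ be the chord joining $P_i^+$ to $P_{i+1}^-$. When $\rho_{i+1}$ varies, this chord rotates about $P_i^+$, which lies on none of the earlier chords. So no two of the $D$ lines are parallel, and no three are concurrent. Each of the $2h$ points lies on exactly one line, and the numbers of points on the lines are:
$$
(d_1,\ldots,d_D)=(1,1,2,\ldots,2).
$$

We also write $\ell_i$ for an equation of the line. Let $F_0$ be the leading form, meaning the part of top degree, of $\ell_1\cdots\ell_D$. Let $\CB$ be the space of pairs $(\sigma,F)$, where:
\begin{itemize}
\item $\sigma=(\rho,g)\in S$, and $g$ has leading form $x^2+xy$;
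\item $F$ is a polynomial with leading form $F_0$ which vanishes on $Z_\sigma$.
\end{itemize}
We only consider a small neighborhood of the base point just constructed, at which $F=\ell_1\cdots\ell_D$. By the Morse lemma with parameters, near the node $\ell_i\cap\ell_j$ there are coordinates in which:
$$
F=\xi\eta-\epsilon_{ij},
$$
where $\epsilon_{ij}$ is a function on $\CB$. For $i<j$, we let $\eta=0$ be the branch $\ell_i$ at the base point.

\begin{lemma}
\label{lem:coordinates}
The space $\CB$ is smooth at the base point. The $\binom D2$ functions $\epsilon_{ij}$, together with four further functions $v=(v_1,\ldots,v_4)$, form a system of coordinates there.
\end{lemma}

\begin{proof}
The space $\CB$ is cut out by $2h$ equations in $h+3+\binom{D+1}2$ variables, so it has dimension at least $\binom D2+4$. It suffices to show that the common kernel of the $d\epsilon_{ij}$ on its Zariski tangent space has dimension at most $4$.

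Let $(\dot\rho,\dot g,\dot F)$ lie in this kernel. Then $\dot F$ has degree less than $D$ and vanishes at all the nodes. Restricting to each line shows that it is a linear combination of the products $\prod_{j\neq i}\ell_j$. So to first order the lines move by translations, and each point stays on its line.

Now impose the four linear conditions $\dot g=0$ and $\dot\rho_1=0$. Then the points $P_1^\pm$ do not move, and neither do the lines through them. The chord $\ell_3$ is transverse to the conic, so $P_2^-$ does not move and $\dot\rho_2=0$. Continuing along the chords, we find that the tangent vector is zero.
\end{proof}

\subsection{Torsion divisors}

For $(\sigma,F)\in\CB$, let $E\subset\mathbb{P}^2$ be the projective curve defined by $F$. It is smooth along $Z_\sigma$, and meets the line at infinity transversally in fixed points $\infty_1,\ldots,\infty_D$. For a form $G_0$ of degree $e$ coprime to $F_0$, let $\CD(G_0)\subset\CB$ be the locus where some polynomial with leading form $G_0$ cuts out the divisor $nZ_\sigma$ on $E$.

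\begin{proposition}
\label{prop:torsion}
For some $G_0$, the locus $\CD(G_0)$ has a point at which its dimension is $4$.
\end{proposition}

The proof extends the Abel--Jacobi section over a degeneration by means of an integer flow on the dual graph. This technique comes from the study of double ramification cycles, see \cite{Ho,MW}.

\begin{proof}
\emph{The flow.} We first find positive integers $\omega_{ij}$, for $i<j$, such that:
\begin{equation}
\label{eqn:flow}
\sum_{j>i}\omega_{ij}-\sum_{j<i}\omega_{ji}=e-nd_i\qquad\text{for all }i.
\end{equation}
The partial sums of the right hand sides are $\Sigma_1=b(h-1)$ and $\Sigma_i=2b(D-i)$ for $i\geq2$. The assumption $b\geq\max(2,h/2)$ gives $\Sigma_i\geq i(D-i)$. So we may take $\omega_{i,i+1}=1+\Sigma_i-i(D-i)$, and $\omega_{ij}=1$ for $j>i+1$. Let $\phi_i$ be $i$ times the product of all the $\omega$'s. Then $a_{ij}=(\phi_j-\phi_i)/\omega_{ij}$ is a positive integer.

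\emph{The twist.} Pull back the family of curves $E$ along the substitution:
$$
\epsilon_{ij}=w_{ij}\tau^{a_{ij}},\qquad w_{ij}\in\BC^*.
$$
The new base has coordinates $(\tau,w,v)$ and is a neighborhood of $\tau=0$. A fiber over $\tau=0$ retains all its nodes, so it is a union of $D$ lines depending only on $v$. We still call them $\ell_i$.

Define an invertible ideal sheaf $\CM$ on the total space, equal to $\CO$ where $\tau\neq0$, as follows. Along $\ell_i$ away from the nodes it is generated by $\tau^{\phi_i}$. Near the node $\ell_i\cap\ell_j$, for $i<j$, it is generated by:
\begin{equation}
\label{eqn:generator}
\tau^{\phi_i}\xi^{\omega_{ij}}=w_{ij}^{\omega_{ij}}\cdot\tau^{\phi_j}\eta^{-\omega_{ij}}.
\end{equation}
The equality shows that these definitions agree on overlaps. As a meromorphic section of $\CM|_{\ell_i}$, the function $\tau^{\phi_i}$ has poles of order $\omega_{ij}$ for $j>i$, and zeros of order $\omega_{ji}$ for $j<i$. By \eqref{eqn:flow}, the line bundle:
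$$
\mathcal{N}=\CO_E(e)(-nZ_\sigma)\otimes\CM
$$
has degree zero on every component of every fiber. Fix nonzero vectors $\gamma_i\in\CO(e)|_{\infty_i}$, and trivialize $\mathcal{N}$ at $\infty_i$ by $\tau^{\phi_i}\gamma_i$.

\emph{The Abel--Jacobi section.} Line bundles of multidegree zero with trivializations at the points $\infty_i$ are classified by the relative generalized Jacobian \cite[Chapters 8 and 9]{BLR}. This is a smooth separated family of groups of dimension $\binom{D-1}2+D-1=\binom D2$, and $\mathcal{N}$ defines a holomorphic section $\alpha$ of it.

Over $\tau=0$ the group is $(\BC^*)^{\binom D2}$. Indeed, the trivialization at $\infty_i$ extends uniquely to $\ell_i$, and one records the ratios of these extensions at the nodes. For $\mathcal{N}$, the extension to $\ell_i$ is $\tau^{\phi_i}$ times a meromorphic section of $\CO_{\ell_i}(e)(-nZ_\sigma)$. That section has a prescribed divisor and takes the value $\gamma_i$ at $\infty_i$, so it depends only on $v$. Therefore \eqref{eqn:generator} gives:
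$$
\alpha(0,w,v)=\left(w_{ij}^{\omega_{ij}}\kappa_{ij}(v)\right)_{i<j}
$$
for some nowhere vanishing functions $\kappa_{ij}$. Choose $w$ with $\alpha(0,w,0)=1$. The derivative of $\alpha$ in $w$ is invertible at this point. Hence the nearby solutions of $\alpha=1$ form a graph $w=w(\tau,v)$.

Now fix a small $\tau\neq0$. Then $(w,v)$ are local coordinates on $\CB$, and $\CM=\CO$. The equation $\alpha=1$ says that some section of $\CO_E(e)$ has divisor $nZ_\sigma$ and takes the values $\tau^{\phi_i}\gamma_i$ at infinity. Every section of $\CO_E(e)$ comes from a polynomial, whose leading form is determined modulo $F_0$ by these values. If $G_0$ is a form with these values, then $\CD(G_0)$ is locally the graph above, which has dimension $4$.
\end{proof}

\subsection{Fibers of excess dimension}

\begin{proposition}
\label{prop:excess}
Theorem \ref{thm:excess} holds for the fibers of $Y_{2,h}$: if $\rho=0$ and $g\in(x,y)^2$, then the fiber over $(\rho,g)$ has dimension at least $N-D$.
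\end{proposition}

\begin{proof}
Let $\BC^*$ act by dilations of the plane. On $S$, the coordinate $\rho_i$ has weight $1$ and $g_{ij}$ has weight $2-i-j$. The part of $S$ of nonpositive weight is thus:
$$
\Lambda=\{\rho=0,\ g\in(x,y)^2\},\qquad\dim\Lambda=2h-3.
$$
Take $G_0$ and a point $(\sigma,F)$ as in Proposition \ref{prop:torsion}, and let $G$ cut out $nZ_\sigma$. Let $J$ be the ideal $(F,G)$. Then $\zeta=(\sigma,J)$ lies in $Y$. Since $F_0$ and $G_0$ are coprime, $\zeta$ flows to the fixed point $o$ given by $\rho=0$, $g=x^2+xy$ and the ideal $J_0=(F_0,G_0)$.

The tangent space to $\Hilb_N$ at $J_0$ is $\Hom(J_0,\CO/J_0)=(\CO/J_0)^{\oplus2}$. A perturbation of $F_0$ of degree $j$ has weight $D-j$, and one of $G_0$ has weight $e-j$. The number of nonpositive weights is therefore:
$$
\dim(\CO/J_0)_{\geq D}+\dim(\CO/J_0)_{\geq e}=\left(N-\binom{D+1}2\right)+\binom D2=N-D.
$$
So at the point $o\in S\times\Hilb_N$ we have:
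$$
\dim Y-\dim V_{\leq0}=(N+h)-(2h-3)-(N-D)=4.
$$

Let $(\sigma',J')\in Y\cap\Attr(o)$ be close to $\zeta$. Then $g'$ has leading form $x^2+xy$, and the ideal of leading forms of $J'$ is $J_0$. Thus $J'=(F',G')$ with leading forms $F_0$ and $G_0$. Since $e>D$, the polynomial $F'$ is unique, and depends continuously on $J'$. The cycle of $J'$ is $nZ_{\sigma'}$, so $(\sigma',F')\in\CD(G_0)$. This pair determines $J'$, which is the ideal of the divisor $nZ_{\sigma'}$ on $F'=0$. Hence $Y\cap\Attr(o)$ has dimension at most $4$ at $\zeta$.

We apply Lemma \ref{lem:flow} in a product chart. It shows that $Y$ contains the product of a nonempty open subset of $\Lambda$ with a submanifold of $\Hilb_N$ of dimension $N-D$. Since $Y\to S$ is proper, the locus where its fibers have dimension at least $N-D$ is Zariski closed. It therefore contains $\Lambda$.
\end{proof}

\subsection{General rectangles}
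\label{sub:general}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Consider the linear subspace of $S_{r,s}$ given by $\rho_1=\cdots=\rho_h=0$ and $g\in(x,y)^2$. By semicontinuity, it suffices to bound the fiber over a general point $\sigma$ of this subspace. At such a point the other $\rho_i$ are distinct and nonzero, and $g(x,0)$ vanishes to order exactly $2$ at $x=0$.

By Hensel's lemma, near $\sigma$ there is a unique factorization $g\equiv g'g''$ modulo $\prod_{i\leq h}(y-\rho_i)$, where $g'$ is monic quadratic in $x$ and accounts for the points near the origin. This identifies a neighborhood of $\sigma$ with a product $S'\times S''$. Here $S'$ is a neighborhood in $S_{2,h}$ of a point of $\Lambda$. The factor $S''$ records $g''$, together with $\rho_i$ and $g(x,\rho_i)$ for $i>h$.

Taking the part of a subscheme near the origin defines a proper map from $Y_{r,s}|_{S'\times S''}$ to $Y_{2,h}|_{S'}\times S''$. Its image contains the dense set where $Z_\sigma$ is reduced, so it is surjective. The source and the target have pure dimensions, which differ by $(n-1)(k-2h)$, so every fiber has at least this dimension. By Proposition \ref{prop:excess}, the fiber of $Y_{r,s}$ over $\sigma$ has dimension at least:
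$$
(2hn-h-1)+(n-1)(k-2h)=N-k+h-1.
$$

Finally, the set $\{\rho=0,\ g\in(x,y)^2\}$ has dimension $k-3$, and its translates in the $x$ direction fill a set of dimension $k-2$. As $Y$ is invariant under these translations, we obtain $\dim Y_0\geq N+h-3$.
\end{proof}

\section{Supports of braids}
\label{sec:supp}

\subsection{Curved complexes}

We recall the deformation of \cite{GH}. Let $y_1,\ldots,y_N$ be variables of degree $q^{-1}=T^2Q^{-2}$, viewed as coordinates on $\BC^N$. For a linear subspace $\fy\subset\BC^N$, let $\mathcal{Y}(\fy)$ be the homotopy category of finite curved complexes of Soergel bimodules, with scalars extended to $\BC[\fy]$, whose differential squares to:
$$
\sum_i(x_i\otimes1-1\otimes x_i)y_i.
$$
This category is monoidal and triangulated, and $\mathcal{Y}(0)$ is the usual bounded homotopy category. Restriction to a smaller subspace is a monoidal functor. If the permutation of a braid $\beta$ fixes $\fy$ pointwise, then $[\beta]$ has a canonical lift to $\mathcal{Y}(\fy)$. Hochschild cohomology kills the curvature, so $\rH(C)$ is defined for all $C\in\mathcal{Y}(\fy)$. It is a finitely generated module over $R\otimes\BC[\fy]$.

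Let $\fJ_N\subset\BC[x_1,y_1,\ldots,x_N,y_N]$ be the ideal generated by the alternating polynomials, and let $\CA_N=\bigoplus_{p\geq0}\fJ_N^p$. By \cite{Ha}, $X_N=\Proj\CA_N$ is the isospectral Hilbert scheme. It parametrizes subschemes of length $N$ with an ordering of their points, and is finite over $\Hilb_N$. We will need two results.

\begin{theorem}[\cite{GH}]
\label{thm:gh}
\leavevmode
\begin{enumerate}
\item In $\mathcal{Y}(\BC^N)$, the algebra $\bigoplus_{p\geq0}\Hom(R,\FT_N^p)$ of morphisms of all degrees is $\CA_N$. An element of $\fJ_N$ of bidegree $(i,j)$ in $(x,y)$ is a morphism of degree $t^iq^{\binom N2-j}$. Every morphism $R\to\FT_N^p$ in $\mathcal{Y}(0)$ is the restriction of an element of $\fJ_N^p$.
\item Let $\fy$ be the whole fixed space of the permutation of $\beta$. Up to a shift, $\rH([\beta])$ is an invariant of the closure of $\beta$, as a module over one pair of variables $x,y$ for each component. After inverting the differences of these $y$'s, it becomes the tensor product of the invariants of the components. For a positive torus knot it is free over $\BC[y]$, and its quotient by $y$ is the undeformed homology.
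\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{EH}]
\label{thm:eh}
There are homogeneous morphisms $f_1,\ldots,f_d:R\to\FT_N$ in $\mathcal{Y}(0)$ such that $\Cone(f_1)\otimes\cdots\otimes\Cone(f_d)\simeq0$.
\end{theorem}

Note that for homogeneous $f\in\CA_N$ we have:
\begin{equation}
\label{eqn:central}
\mathrm{id}_{\FT_N^p}\otimes f=f\otimes\mathrm{id}_{\FT_N^p}.
\end{equation}
Indeed, $\FT_N$ is invertible, so the left hand side equals $f'\otimes\mathrm{id}$ for some $f'\in\CA_N$. Precomposing with a nonzero $g\in\fJ_N^p$ gives $gf=f'g$, and $\CA_N$ is a commutative domain.

\subsection{Finite generation}

For $C\in\mathcal{Y}(\fy)$, define:
$$
W(C)=\bigoplus_{p,l\geq0}W_{p,l}(C),\qquad W_{p,l}(C)=\rH\left(\FT_N^p\otimes C\otimes\FT_k^l\right).
$$
Tensoring with morphisms on the left and on the right makes $W(C)$ a module over $\CA=\CA_N\otimes\CA_k$. If $f\in\fJ_N$ is homogeneous, then \eqref{eqn:central} gives an exact sequence of $\CA$-modules, in which we suppress shifts:
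\begin{equation}
\label{eqn:les}
W(C)\xrightarrow{\ f\ }W(C)_{p\geq1}\longrightarrow W(\Cone(f)\otimes C)\longrightarrow W(C)\xrightarrow{\ f\ }W(C)_{p\geq1}.
\end{equation}
There is a similar sequence for $C\otimes\Cone(f)$ when $f\in\CA_k$. There is also one, without truncation, for the restriction of $C$ to a hyperplane $\{f=0\}\subset\fy$.

The next statement is a two-sided form of the coherence expected in \cite{GH}. We deduce it from Theorem \ref{thm:eh}, using Koszul objects as in \cite{BIK}.

\begin{proposition}
\label{prop:fg}
The $\CA$-module $W(C)$ is finitely generated.
\end{proposition}

\begin{proof}
Let $f$ be a homogeneous element of $\fJ_N$ or $\fJ_k$, or a linear form in the $y_i$. By the graded Nakayama lemma, $W(C)$ is finitely generated as soon as $W(C)/fW(C)$ is. The last of the three exact sequences thus reduces us to $\fy=0$.

We first show that $W_{0,\bullet}(C)$ is finitely generated over $R\otimes\CA_k$. If this holds for $C\otimes\Cone(f)$ with $f\in\fJ_k$, then it holds for $C$. Indeed, the part of the cokernel of $f$ with $l\geq1$ embeds in a Noetherian module, and the part with $l=0$ is finitely generated over $R$. By Theorem \ref{thm:eh} on $k$ strands, finitely many such cones turn $C$ into zero, which proves the claim. We now repeat the argument with cones on the left, using \eqref{eqn:les} for $p\geq1$ and the claim for $p=0$.
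\end{proof}

So $W(C)$ defines a coherent sheaf on $X_N\times X_k$, whose support we denote by $\Supp C$. For homogeneous $f\in\CA_k$ and a subspace $\fy'\subset\fy$, the exact sequences and Nakayama's lemma give:
\begin{equation}
\label{eqn:cut}
\Supp(C\otimes\Cone(f))=\Supp C\cap\{f=0\},\qquad\Supp(C|_{\fy'})=\Supp C\cap\{y\in\fy'\}.
\end{equation}

\subsection{Cables of torus knots}

Fix coprime $m,n>0$ and write $K_p=K_{n,m+pn}$. Let $\beta_p$ be the $k$-fold blackboard cable of the standard $n$-strand braid of $K_p$, and put $\beta=\beta_0$. The permutation $\pi$ of $\beta$ has $k$ cycles, each containing exactly one of $1,\ldots,k$. Let $\fy_\pi\cong\BC^k$ be its fixed space.

By a \emph{pattern} we mean a complex $C$ on the first $k$ strands. The braid $\FT_N^p\beta$ is $\beta_p$ with $p$ extra full twists in each of the $n$ bundles of strands. These twists can be moved along the cable, using braid relations and the trace property of $\rH$. So in $\mathcal{Y}(0)$ there is an isomorphism, natural in the pattern:
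\begin{equation}
\label{eqn:slide}
\rH\left(\FT_N^p\otimes[\beta]\otimes C\right)\cong\rH\left([\beta_p]\otimes C\otimes\FT_k^{np}\right).
\end{equation}

The actions of $x$ at the two ends of a strand of a braid are homotopic. So for any pattern $C$, the variables $x_i$ along a cycle of $\pi$ act in the same way on $W([\beta]\otimes C)$. The same is true of the $y_i$. Moreover, the variables $x_i,y_i$ of $\CA_k$ act as the first $k$ pairs of variables of $\CA_N$. Let $\Gamma\subset X_N\times X_k$ be the locus where these equalities hold and the $k$ points $(x_i,y_i)$ are distinct. It is the product of the configuration space of $k$ points with $k$ punctual Hilbert schemes. Thus it is irreducible, with fibers of dimension $N-k$ over the configuration space.

\begin{proposition}
\label{prop:cable}
The support of $[\beta]\in\mathcal{Y}(\fy_\pi)$ contains $\Gamma$.
\end{proposition}

\begin{proof}
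Over the configuration space, the support is a closed subset of $\Gamma$. If it were a proper subset, its generic fiber would have dimension less than $N-k$. The rank of $W_{p,p}([\beta])$ over $\BC[x_1,y_1,\ldots,x_k,y_k]$ would then be $o(p^{N-k})$. But the closure of $\FT_N^p\beta\,\FT_k^p$ has $k$ components, each of which is $K_p$. By Theorem \ref{thm:gh}(2) and \eqref{eqn:uncolored}, the rank is $(2\dim\Hred(K_p))^k\asymp p^{N-k}$.
\end{proof}

Let $\fy_\la\subset\fy_\pi$ be the subspace where $y_1,\ldots,y_k$ are constant on each of the $s$ blocks, and call their values $\rho_1,\ldots,\rho_s$. The curvature acts by zero on $B$ over $\fy_\la$, so $B$ is an object of $\mathcal{Y}(\fy_\la)$. Let $\Delta\in\fJ_k$ be the determinant formed from the monomials $x^iy^j$ with $i<r$ and $j<s$. The affine open set:
$$
U=\{\Delta\neq0\}\subset X_k
$$
is the locus where these monomials form a basis of functions on the subscheme \cite{Ha}. Every $Z_\sigma$ has this property. Let $\wY$ be the closure in $X_N\times U$ of the part of $\Gamma$ where $y\in\fy_\la$ and the $\rho_i$ are distinct.

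\begin{proposition}
\label{prop:support}
The variety $\wY$ is an irreducible component of $\Supp([\beta]\otimes B)\cap(X_N\times U)$. There is a finite surjective map $\wY\to Y$, compatible with $\rho$ and with the two subschemes.
\end{proposition}

\begin{proof}
Since $R$ is a Frobenius extension of $R'$, there are bimodule maps $R\to B\to R$ whose composition is a nonzero multiple of $\prod(x_i-x_j)$. The product is over the pairs $i<j$ in the same block. It does not vanish on $\Gamma\cap\{y\in\fy_\la\}$, because distinct points on a horizontal line have distinct $x$ coordinates. By Proposition \ref{prop:cable} and \eqref{eqn:cut}, the part of $\Supp([\beta]\otimes B)$ over the configuration space is therefore exactly $\Gamma\cap\{y\in\fy_\la\}$. This set is irreducible, which proves the first claim.

On $U$, expanding $x^r$ in the monomial basis defines a polynomial $g$. So each point of $\wY$ determines some $\sigma=(\rho,g)$. Its subscheme of length $k$ is $Z_\sigma$, since this holds on a dense subset. The resulting map $\wY\to S\times\Hilb_N$ only forgets the orderings of the points, so it is finite. Its image is the closure of the set which defines $Y$.
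\end{proof}

\subsection{The projector as a localization}

We now restrict $[\beta]\otimes B$ to $\fy=0$ and invert $\Delta$:
$$
M=\bigoplus_{p\geq0}M_p,\qquad M_p=\varinjlim_l\left(W_{p,l}([\beta]\otimes B),\ \Delta\right).
$$
The limit is graded as a module of fractions with denominators $\Delta^l$. By Proposition \ref{prop:fg}, $M$ is a finitely generated module over $\CA_N\otimes\BC[U]$. By Proposition \ref{prop:support} and \eqref{eqn:cut}, its support in $X_N\times U$ contains $\wY_0=\wY\cap\{\rho=0\}$, which has dimension $\dim Y_0$. We write $M^{\bigcirc}$ for the space $M_0$ in the case $n=1$.

\begin{proposition}
\label{prop:clasp}
Up to shifts, $M_p\cong\CH_\la(K_p)\otimes V$ and $M^\bigcirc\cong\CH_\la(\bigcirc)\otimes V$ for the same graded space $V$ of dimension $(r!)^s$. For a sufficiently large $c$ in \eqref{eqn:spec}, their Poincar\'e series specialize to Laurent series $M_p(z)$ and $M^\bigcirc(z)$, which converge to rational functions for $0<z<1$. Moreover:
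\begin{enumerate}
\item the exponents in $M_p(z)$ are bounded below by a linear function of $p$;
\item $M^\bigcirc(z)$ has a pole of order at most $k$ at $z=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bidegree of $\Delta$ is $(i_0,j_0)=\left(s\binom r2,r\binom s2\right)$, and $\binom k2-j_0=s^2\binom r2$. So the degree of $\Delta$ as a morphism is exactly the shift in \eqref{eqn:fork}. An element $f\in\fJ_k$ of bidegree $(i,j)$ thus gives a morphism:
$$
\mathrm{id}_{\Me}\otimes f:\Me\longrightarrow\Theta\otimes\Me\qquad\text{of degree }t^{i-i_0}q^{j_0-j},
$$
which determines the action of $f$ on $W([\beta]\otimes B)$ by \eqref{eqn:central}. Its homological degree is $2(j-j_0)$, so it vanishes if $j>j_0$. If $j=j_0$, it is $\iota$ composed with an endomorphism of $\Me$, that is, with a polynomial in the $x_i$ of degree $i-i_0$. In particular, $\Delta$ acts as a scalar multiple of $\iota$. The scalar is nonzero, because $\wY_0\neq\emptyset$ implies $M\neq0$.

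Together with \eqref{eqn:slide}, this identifies $M_p$ with the limit of $\rH([\beta_p]\otimes\Spl\otimes\Theta^l\otimes\Me)$ along $\iota$. Slide $\Spl$ around the knot until it meets $\Me$. This takes place outside $\Theta^l$, so it commutes with $\iota$. It replaces $[\beta_p]$ by $C_{K_p}$, and creates the bimodule $\Me\otimes\Spl\cong R'\otimes V$, where $V$ is the coinvariant algebra of the blocks. Comparing with \eqref{eqn:cautis} proves the first claim.

The algebra $\BC[U]$ is generated by the $x_i$, the $y_i$ and finitely many ratios $f/\Delta$. By the above, its image in $\mathrm{End}(M)$ is generated by the $x_i$ and by those ratios with $j<j_0$. For large $c$, all of these have positive degree in $z$. Finite generation now gives convergence and (1).

Finally, $M^\bigcirc$ is finitely generated over $\BC[U]/(y_1,\ldots,y_k)$. The subschemes of length $k$ supported at $j$ points of the $x$-axis form a family of dimension $j+(k-j)=k$. So this ring has dimension at most $k$, which gives (2).
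\end{proof}

\section{Consequences for torus knots}
\label{sec:cons}

\subsection{Growth of the homology}

There are finitely many residues of $m$ modulo $n$. It is therefore enough to prove Theorems \ref{thm:main} and \ref{thm:finite} for the knots $K_p$, with $m$ fixed and $p\gg0$.

\begin{lemma}
\label{lem:growth}
Let $L=\bigoplus_pL_p$ be a finitely generated module over $\CA_N\otimes\BC[U]$, compatible with all the gradings. If its support in $X_N\times U$ has dimension at least $d$, then for $p\gg0$ the space $L_p$ contains at least $\delta p^d$ linearly independent homogeneous elements whose three degrees are $O(p)$. Here $\delta>0$ does not depend on $p$.
\end{lemma}

\begin{proof}
Let $\mathfrak{p}$ be the prime ideal of a component of the support of dimension at least $d$. It is a minimal prime of $L$, so $L$ contains a shifted copy of the graded domain $(\CA_N\otimes\BC[U])/\mathfrak{p}$. The fraction field of this domain has transcendence degree at least $d+1$, and is generated by homogeneous elements with $p=1$. Choose $d+1$ of them which are algebraically independent, and take their monomials.
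\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Theorem \ref{thm:excess} applies with $h=4$ and gives $\dim Y_0\geq N+1$. Choose $c$ as in Proposition \ref{prop:clasp}. The series $M_p(z)$ has nonnegative coefficients, so Lemma \ref{lem:growth} gives a constant $\delta'>0$ such that:
\begin{equation}
\label{eqn:lower}
M_p(e^{-1/p})\geq\delta'p^{N+1}\qquad\text{for }p\gg0.
\end{equation}

Suppose that Conjecture \ref{conj:main} holds for infinitely many $K_p$. By Lemma \ref{lem:super} and Proposition \ref{prop:clasp}, for these $p$ we have:
$$
M_p(z)=\pm z^{a_p}M^\bigcirc(z)\sum_\nu R_\nu(z)z^{pe_\nu}
$$
with some exponents $a_p$. After clearing a fixed denominator, the sum is a nonzero Laurent polynomial with exponents $O(p)$. Comparing orders at $z=0$ and using Proposition \ref{prop:clasp}(1), we see that $a_p$ is bounded below by a linear function of $p$. At $z=e^{-1/p}$, the three factors on the right are therefore $O(1)$, $O(p^k)$ and $O(p^{N-k})$. This contradicts \eqref{eqn:lower} and proves (a).

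For (b), suppose that for infinitely many $p$ the ratio is a Poincar\'e polynomial of the stated kind. By \eqref{eqn:uncolored}, $M_p(z)/M^\bigcirc(z)$ is then a sum of $O(p^{N-k})$ powers of $z$. Their exponents are bounded below by a linear function of $p$. Again $M_p(e^{-1/p})=O(p^N)$, which contradicts \eqref{eqn:lower}.
\end{proof}

\begin{remark}
The gap grows with the color. Taking $h=s$ and $n$ as in Theorem \ref{thm:excess} replaces the exponent in \eqref{eqn:lower} by $N+s-3$, while the predicted exponent is still at most $N$.
\end{remark}

\subsection{Odd homology}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The algebra $\CA$ has Hochschild degree zero and even homological degree. So all our sheaves split by Hochschild degree and by parity. By Proposition \ref{prop:support}, we can fix a Hochschild degree in which $\wY$ is a component of the support of $[\beta]\otimes B$. For $0\leq j\leq s$, let $\CF_j$ be the sheaf in this degree attached to the restriction of $[\beta]\otimes B$ to $\rho_1=\cdots=\rho_j=0$. We localize all these sheaves at the generic point of a component of $\wY_0$ of dimension at least $N+1$.

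Suppose that $\CF_j$ is concentrated in one parity. Since $\CF_{j-1}/\rho_j\CF_{j-1}$ embeds in $\CF_j$, Nakayama's lemma shows that $\CF_{j-1}$ is concentrated in the same parity. The connecting map $\CF_j\to\CF_{j-1}$ is odd, so it vanishes. Hence $\rho_j$ is injective on $\CF_{j-1}$, with cokernel $\CF_j$.

It follows that if $\CF_s$ had only one parity, then $\rho_1,\ldots,\rho_s$ would be a regular sequence on $\CF_0$. But the depth of a module is at most the dimension of any component of its support. The component $\wY$ has dimension at most $(N+s)-(N+1)=s-1$ after our localization, a contradiction. So both parities occur in $\CF_s$, and hence in $M_p$ for all $p\gg0$. The space $V$ has only an internal grading, so the same holds for $\CH_\la(K_p)$.
\end{proof}

\subsection{The finite-dimensional version}
\label{sub:finite}

The ideal $\fJ_k$ is generated by determinants formed from sets of $k$ monomials. Choose finitely many of them, $\Delta_1,\ldots,\Delta_d$, formed from sets other than the rectangle, which generate $\fJ_k$ together with $\Delta$. The functions $x_i$, $y_i$ and $\Delta_j/\Delta$ generate $\BC[U]$, and they cut out the point of $U$ lying over the monomial ideal $(x^r,y^s)$. In $\mathcal{Y}(0)$, consider the pattern:
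$$
\Kos=\Cone(x_1)\otimes\cdots\otimes\Cone(x_k)\otimes\Cone(\Delta_1)\otimes\cdots\otimes\Cone(\Delta_d),
$$
and define:
\begin{equation}
\label{eqn:finite}
\overline{\CH}_\la(K_p)=\varinjlim_l\left(\rH\left([\beta_p]\otimes B\otimes\Kos\otimes\FT_k^l\right),\ \Delta\right).
\end{equation}
This space is finitely generated over $\BC[U]$, and the generators of $\BC[U]$ act nilpotently on it by the exact sequences for the cones. So it is finite-dimensional. For $\la=\square$ it consists of two copies of $\Hred(K_p)$. The argument below applies to every choice of the $\Delta_j$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By \eqref{eqn:slide} and \eqref{eqn:central}, the sum $\bigoplus_p\overline{\CH}_\la(K_p)$ is obtained from $W([\beta]\otimes B\otimes\Kos)$ by inverting $\Delta$. By Proposition \ref{prop:support} and \eqref{eqn:cut}, its support contains the fiber of $\wY$ over $\sigma=(0,x^r)$. Theorem \ref{thm:excess} with $h=2$ shows that this fiber has dimension at least $N-k+1$. Lemma \ref{lem:growth} gives:
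$$
\dim\overline{\CH}_\la(K_p)\geq\delta p^{N-k+1},
$$
whereas $(\dim\Hred(K_p))^k\asymp p^{N-k}$ by \eqref{eqn:uncolored}.
\end{proof}

\begin{remark}
By Proposition \ref{prop:cable}, the support of $[\beta]$ itself contains $\wY$. So the same proof applies if $B$ is removed from \eqref{eqn:finite}. The resulting homology involves only uncolored strands, and depends on the color only through the ideal $(x^r,y^s)$. Thus the failure of exponential growth does not come from the particular projector used in \eqref{eqn:cautis}.
\end{remark}

\end{document}
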